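\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\renewcommand{\L}{\Lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KP}{{\rm KP}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title{Shift polynomials and the ideals of a Kumjian-Pask algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finitely aligned $k$-graph $\L$ and a commutative ring $R$, we prove that the kernel of every representation of $\KP_R(\L)$ is generated by polynomials in $k$ commuting shifts, cut down by diagonal idempotents. When $\L$ is row-finite with no sources, we find one commutative subalgebra that determines all kernels, and we classify the ideals by conditions on finite paths. We also describe all prime ideals and, for finite graphs with no sources, all primitive ideals.
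\end{abstract}

\maketitle

\section{Introduction}

Leavitt path algebras \cite{AA,AMP} are rings presented by directed graphs, and their ideals can be read off the graph. Over a field and for a row-finite graph, every ideal is generated by vertices and polynomials in cycles \cite{ABCR}. The ideal lattice is known for all graphs and all commutative coefficient rings \cite{RvdH}. The Kumjian-Pask algebras $\KP_R(\L)$ of \cite{ACaHR,CP} are built in a similar way from the higher-rank graphs of \cite{KP}. In higher rank, cycles no longer account for periodicity, and much less is known about ideals.

The usual tools for studying a homomorphism on $\KP_R(\L)$ are the uniqueness theorems. For $\L$ row-finite with no sources, Clark, Gil Canto and Nasr-Isfahani \cite[Theorem 5.4]{CGN} proved, following \cite{BNR}, that injectivity can be tested on a commutative subalgebra $\mathcal M$, the cycline subalgebra. This has been extended to Steinberg algebras \cite{CEP} and twisted Steinberg algebras \cite{BCC}, and its analytic form to finitely aligned graphs \cite{Sta}. All of these theorems decide whether a kernel is zero. They do not identify a nonzero kernel, and $\mathcal M$ cannot do so: different ideals may meet $\mathcal M$ in the same set (Example \ref{ex:two}).

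Here we determine the whole kernel. Suppose first that $\L$ is row-finite with no sources, and let $S_i$ be the formal sum of the generators $s_e$ over all edges $e$ of the $i$th colour. The $S_i$ commute, and a vertex $v$ and a polynomial $a=\sum_n a_nt^n\in R[t_1,\dots,t_k]$ give an element
\[
p_v\,a(S)=\sum_n a_n\sum_{\lambda\in v\L^n}s_\lambda\ \in\ \KP_R(\L).
\]
Our main result, Theorem \ref{thm:main}, says that \emph{every ideal is generated by the elements $p_va(S)$ that it contains}. So two homomorphisms have the same kernel exactly when they annihilate the same elements of this form. It also gives a commutative subalgebra $\mathcal P$ such that every ideal $I$ is generated by $I\cap\mathcal P$. For a finite strongly connected graph, $\mathcal P$ is the polynomial ring $R[S_1,\dots,S_k]$. The generation statement holds for all finitely aligned graphs once vertices are replaced by diagonal idempotents. We also determine which families of polynomials occur, and this classifies the ideals (Theorems \ref{thm:families} and \ref{thm:vertices}).

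For strongly aperiodic graphs, which have no periodicity in any quotient, the ideals were classified in \cite{CEHS}. For general Steinberg algebras, it is known from \cite{DE,Dem,St} that an ideal is determined by ideals of isotropy group algebras. Rigby and van den Hove \cite{RvdH} characterized the families that arise and made the answer graph-theoretic for $k=1$. Section 3 restates part of this theory in coordinates, and we claim no novelty there. The ideals of $C^*(\L)$ are described in \cite{CKSS,BCS,CN}, and our classification is an algebraic counterpart of that work. Those papers go through primitive ideals, which do not suffice here, as $((t-1)^2)\subseteq\mathbb C[t^{\pm1}]$ shows. Finally, Nguyen \cite{Ng} found the prime ideals, and the primitive ideals induced from simple isotropy modules, for finite strongly aperiodic graphs and their split pullbacks. We obtain all prime ideals for every finitely aligned graph, and all primitive ideals for every finite graph with no sources. One consequence is a counterexample, over a field, to Exel's algebraic Effros-Hahn conjecture as stated in \cite{St}.

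Section 2 recalls the groupoid model. Section 3 attaches ideals of a Laurent polynomial ring to an ideal of $\KP_R(\L)$, and Section 4 realizes their generators by shift polynomials. The main theorem is proved in Section 5, where we also recover the cycline uniqueness theorem. Section 6 contains the classification, and Section 7 treats prime and primitive ideals.

\section{Preliminaries}

Throughout, $R$ is a nonzero commutative ring with $1$, and ideals are two-sided unless stated otherwise. We write $e_1,\dots,e_k$ for the generators of $\N^k$ and $m\vee n$ for the coordinatewise maximum.

A \emph{$k$-graph} is a countable category $\L$ with a functor $d:\L\to\N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\L^n$ for the paths of degree $n$, so that $\L^0$ is the set of vertices, and $\lambda(m,n)$ for the segment of $\lambda$ between degrees $m$ and $n$. An \emph{edge} is a path of degree $e_i$. The notations $v\L^n$ and $v\L w$ restrict to paths with range $v$ and, in the second case, source $w$. The graph is \emph{row-finite with no sources} if every $v\L^n$ is finite and nonempty. It is \emph{finitely aligned} if any two paths $\lambda,\mu$ have only finitely many common extensions of degree $d(\lambda)\vee d(\mu)$. \emph{We always assume that $\L$ is finitely aligned.}

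Let $X$ be the boundary path space of $\L$. Each $x\in X$ has a degree $d(x)\in(\N\cup\{\infty\})^k$, segments $x(m,n)$ and vertices $x(n)$ for $m\le n\le d(x)$. We use the following facts; see \cite{CP}, in particular Example 5.2 and Proposition 5.4 there.
\begin{enumerate}
\item[(F1)] $X$ is second countable, locally compact and Hausdorff. The cylinder $Z(\lambda)$ of paths beginning with $\lambda$ is nonempty, compact and open. The sets $Z(\lambda)\setminus\bigcup_{\nu\in F}Z(\lambda\nu)$, with $F\subseteq s(\lambda)\L$ finite, form a basis. If such a set is nonempty, then some $\mu\in s(\lambda)\L$ has no common extension with any $\nu\in F$, so the set contains $Z(\lambda\mu)$.
\item[(F2)] The set $X_n=\{x:d(x)\ge n\}$ is open, and the shift $\sigma^n:X_n\to X$ is a local homeomorphism. We have $\sigma^m\sigma^n=\sigma^{m+n}$ as partial maps, and $X_m\cap X_n=X_{m\vee n}$.
\item[(F3)] The set $G=\{(x,m-n,y):x\in X_m,\ y\in X_n,\ \sigma^mx=\sigma^ny\}$ is a Hausdorff ample groupoid with unit space $X$ and product $(x,g,y)(y,h,z)=(x,g+h,z)$. The sets $\{(x,m-n,y):x\in U,\ y\in V,\ \sigma^mx=\sigma^ny\}$, for open $U\subseteq X_m$ and $V\subseteq X_n$, form a basis.
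\item[(F4)] $\KP_R(\L)$ is isomorphic to the convolution algebra of locally constant, compactly supported functions $G\to R$. The element $s_\alpha s_{\beta^*}$ corresponds to the characteristic function of $\{(\alpha z,d(\alpha)-d(\beta),\beta z):z\in Z(s(\alpha))\}$.
\end{enumerate}
We identify the two algebras in (F4) and call them $A$. Thus $p_v=1_{Z(v)}$. The idempotents $1_U$, for $U\subseteq X$ compact open, are local units, so ideals are $R$-submodules. The $G$-orbit of $x$ is written $[x]$, and a subset of $X$ is \emph{invariant} if it is a union of orbits.

A pair $(\alpha,\beta)$ with $s(\alpha)=s(\beta)$ is \emph{cycline} if $\alpha z=\beta z$ for all $z\in Z(s(\alpha))$. The corresponding elements $s_\alpha s_{\beta^*}$ generate the \emph{cycline subalgebra} $\mathcal M$.

If $\L$ is row-finite with no sources, then $X$ is the infinite path space, $X_n=X$ for all $n$, and the sets $Z(x(0,n))$ form a neighbourhood basis at $x$. A \emph{component} of $\L$ is a class of the relation $v\L w\ne\emptyset\ne w\L v$ on vertices. If $\L^0$ is finite, the decreasing sets $\{u:x(n)\L u\neq\emptyset\}$ stabilize. So for each infinite path $x$, the vertices $x(n)$ with $n$ sufficiently large all lie in one component.

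\section{The fibres of an ideal}

Let $L=R[t_1^{\pm1},\dots,t_k^{\pm1}]$ and $L^+=R[t_1,\dots,t_k]$. For $b=\sum b_gt^g\in L$ put $\supp b=\{g:b_g\neq0\}$. For $x,y\in X$ put $\Gamma(x,y)=\{g:(x,g,y)\in G\}$. This is a coset of the group $\Gamma(x,x)$ if $y\in[x]$, and is empty otherwise. The \emph{entries} of $f\in A$ are
\[
f[x,y]=\sum_{g\in\Gamma(x,y)}f(x,g,y)\,t^g\in L.
\]
They determine $f$. Since $f$ is a finite combination of compact open bisections, each row and column has finitely many nonzero entries, and only finitely many elements of $L$ occur as entries. Convolution becomes matrix multiplication:
\begin{equation}\label{eq:prod}
(ff')[x,z]=\sum_y f[x,y]\,f'[y,z].
\end{equation}
In particular, if $B$ is a compact open bisection containing $(x,g,y)$, then
\begin{equation}\label{eq:move}
(1_Bf)[x,z]=t^gf[y,z],\qquad (f1_B)[z,y]=t^gf[z,x].
\end{equation}

\begin{definition}
The \emph{fibre} of an ideal $I$ of $A$ at $x\in X$ is the ideal $I_x$ of $L$ generated by $\{f[x,y]:f\in I,\ y\in X\}$.
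\end{definition}

\begin{lemma}\label{lem:local}
If $f[x,y]=f'[x,y]$, then $1_Uf1_V=1_Uf'1_V$ for all sufficiently small compact open neighbourhoods $U$ of $x$ and $V$ of $y$.
\end{lemma}

\begin{proof}
The image of the support of $f-f'$ under $(r,s):G\to X\times X$ is compact and misses $(x,y)$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $I,I'$ be ideals of $A$ and $x,y\in X$.
\begin{enumerate}
\item[(a)] If $y\in[x]$, then $I_y=I_x$.
\item[(b)] If $b\in I_x$ and $\supp b\subseteq\Gamma(x,y)$, then $b=f[x,y]$ for some $f\in I$.
\item[(c)] $I_xI'_x\subseteq(II')_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:move}.

For (b), assume $b\ne0$ and write $b$ as a sum of nonzero terms $t^gf[x,z]$ with $f\in I$. Such a term is supported in the coset $g+\Gamma(x,z)$ of $\Gamma(x,x)$. The terms whose coset is not $\Gamma(x,y)$ sum to zero, so we discard them. For each remaining term $(z,g,y)\in G$, and \eqref{eq:move} shows that the term is the $(x,y)$ entry of an element of $I$.

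For (c), let $f\in I$ and $f'\in I'$. If $V$ is a small neighbourhood of $y$, then $(f1_Vf')[x,z]=f[x,y]f'[y,z]$. By (a), these products generate $I_xI'_x$.
\end{proof}

The next statement is the form we need of \cite[Theorem 5]{St}; see also \cite{Dem,RvdH}.

\begin{proposition}\label{prop:member}
An element $f\in A$ lies in an ideal $I$ if and only if $f[x,y]\in I_x$ for all $x,y\in X$. Hence $I\subseteq I'$ if and only if $I_x\subseteq I'_x$ for all $x$.
\end{proposition}

\begin{proof}
Suppose every $f[x,y]$ lies in $I_x$, and choose a compact open $K$ with $f=1_Kf1_K$. By Lemmas \ref{lem:fibre}(b) and \ref{lem:local}, each point of $K\times K$ lies in a compact open rectangle $U\times V$ with $1_Uf1_V\in I$. Finitely many rectangles cover $K\times K$. Partition $K$ into compact open sets $K_1,\dots,K_q$ so that each $K_i\times K_j$ lies in one of them. Then $f=\sum_{i,j}1_{K_i}f1_{K_j}\in I$. The converse is clear.
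\end{proof}

\section{The shift polynomials}

For $a=\sum a_nt^n\in L^+$, let $\deg a\in\N^k$ be the coordinatewise maximum of $\supp a$, with $\deg0=0$.

\begin{definition}
Let $a\in L^+$ and let $U\subseteq X_{\deg a}$ be compact open. The associated \emph{shift polynomial} is
\[
1_Ua(S):=\sum_{n\in\supp a}a_n\sum_{\lambda\in\L^n}1_Us_\lambda=\sum_{n\in\supp a}a_n1_{\{(x,n,\sigma^nx)\,:\,x\in U\}}.
\]
For $x\in X_{\deg a}$, partition $\supp a$ by the relation $\sigma^mx=\sigma^nx$. The sums $\sum_{n\in C}a_nt^n$, where $C$ is a class, are the \emph{$x$-parts} of $a$.
\end{definition}

The sum over $\lambda$ is finite because the disjoint open sets $Z(\lambda)$, $\lambda\in\L^n$, cover the compact set $U$. For $x\in U$, the nonzero entries in row $x$ of $1_Ua(S)$ are the $x$-parts of $a$, and they add up to $a$. The other rows are zero. So Proposition \ref{prop:member} gives
\begin{equation}\label{eq:parts}
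1_Ua(S)\in I\iff\text{for every $x\in U$, all $x$-parts of $a$ lie in $I_x$.}
\end{equation}
In that case $a\in I_x$ for all $x\in U$. The following converse is the key step.

\begin{lemma}\label{lem:key}
Let $I$ be an ideal and $x\in X$. Then $I_x$ is generated by polynomials $a$ such that $1_Ua(S)\in I$ for some compact open $U$ with $x\in U\subseteq X_{\deg a}$. Consequently, for each $b\in L$ the set $\{y\in X:b\in I_y\}$ is open and invariant.
\end{lemma}

\begin{proof}
Let $f\in I$ and $b=f[x,y]\neq0$. Write each $g\in\supp b$ as $m_g-n_g$ with $\sigma^{m_g}x=\sigma^{n_g}y$, and put $m=\bigvee_gn_g$. By (F2), $z=\sigma^my$ is defined. Applying $\sigma^{m-n_g}$ shows that $x\in X_{g+m}$ and $\sigma^{g+m}x=z$ for all $g\in\supp b$. Thus $a=t^mb$ is a polynomial, $x\in X_{\deg a}$, and $\sigma^nx=z$ for all $n\in\supp a$.

Since $(y,m,z)\in G$, \eqref{eq:move} gives $f'\in I$ with $f'[x,z]=a$. If $U_0\subseteq X_{\deg a}$ is a compact open neighbourhood of $x$, then $a$ is also the $(x,z)$ entry of $1_{U_0}a(S)$. By Lemma \ref{lem:local}, there are compact open neighbourhoods $U\subseteq U_0$ of $x$ and $V$ of $z$ with
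\[
1_Ua(S)1_V=1_Uf'1_V\in I.
\]
Shrink $U$ so that $\sigma^n(U)\subseteq V$ for all $n\in\supp a$. Then $1_Ua(S)=1_Ua(S)1_V\in I$. This proves the first assertion.

Any element of $I_x$ is a combination of finitely many such polynomials, and each of them lies in $I_y$ for $y$ near $x$. This gives openness, and Lemma \ref{lem:fibre}(a) gives invariance.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $a\in L^+$ and $\emptyset\ne W\subseteq X_{\deg a}$. There is a nonempty relatively open subset of $W$ on which the $y$-parts of $a$ do not depend on $y$.
\end{lemma}

\begin{proof}
Choose $y\in W$ with the largest number of parts. The inequalities $\sigma^my\neq\sigma^ny$ persist near $y$, so the partition at a nearby point of $W$ refines the partition at $y$. By maximality the two are equal.
\end{proof}

When $\L$ is row-finite with no sources, $p_va(S)$ is defined for all $v$ and $a$. For an ideal $I$ we then put
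\[
Q_I(v)=\{a\in L^+:p_va(S)\in I\},
\]
and let $\pi_I(v)$ be the ideal of $L$ generated by $Q_I(v)$.

\begin{lemma}\label{lem:vertex}
Suppose $\L$ is row-finite with no sources, and let $I$ be an ideal.
\begin{enumerate}
\item[(a)] $Q_I(v)$ is an ideal of $L^+$. Hence $b\in\pi_I(v)$ if and only if $t^mb\in Q_I(v)$ for all sufficiently large $m$.
\item[(b)] $\pi_I(v)=\bigcap_{\lambda\in v\L^n}\pi_I(s(\lambda))$ for all $v$ and $n$.
\item[(c)] $I_x=\bigcup_n\pi_I(x(n))$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $Q_I(v)$ is an $R$-module. If $W$ is a large enough compact open set, then $p_v(ab)(S)=p_va(S)\cdot1_Wb(S)$. This proves (a).

By unique factorization,
\[
p_v(t^na)(S)=\sum_{\lambda\in v\L^n}s_\lambda\cdot p_{s(\lambda)}a(S),
\]
and left multiplication by $s_{\lambda^*}$ extracts $p_{s(\lambda)}a(S)$. So $t^na\in Q_I(v)$ if and only if $a\in Q_I(s(\lambda))$ for every $\lambda\in v\L^n$. As $v\L^n$ is finite, (b) follows from (a).

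The union in (c) is directed by (b), so it is an ideal. It lies in $I_x$ because $Q_I(x(n))\subseteq I_{\sigma^nx}=I_x$. Conversely, take $a$ and $U$ as in Lemma \ref{lem:key}, and choose $\lambda=x(0,n)$ with $Z(\lambda)\subseteq U$. Let $z\in Z(x(n))$. If $\sigma^m(\lambda z)=\sigma^{m'}(\lambda z)$, then applying $\sigma^n$ gives $\sigma^mz=\sigma^{m'}z$. So each $z$-part of $a$ is a sum of $\lambda z$-parts, and lies in $I_{\lambda z}=I_z$. By \eqref{eq:parts}, $a\in Q_I(x(n))$.
\end{proof}

\section{A kernel theorem for Kumjian-Pask algebras}

For a finite set $C$ of vertices, write $p_C=\sum_{v\in C}p_v$.

\begin{theorem}\label{thm:main}
Let $\L$ be a finitely aligned $k$-graph, $R$ a commutative ring with $1$, and $I$ an ideal of $\KP_R(\L)$.
\begin{enumerate}
\item[(a)] $I$ is generated by the shift polynomials that it contains.
\end{enumerate}
If $\L$ is row-finite with no sources, then the following also hold.
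\begin{enumerate}
\item[(b)] $I$ is generated by the elements $p_va(S)$ that it contains.
\item[(c)] There is a commutative subalgebra $\mathcal P$, independent of $I$, such that $I$ is generated by $I\cap\mathcal P$. So for ring homomorphisms $\Phi,\Psi$ defined on $\KP_R(\L)$,
\[
\ker\Phi\subseteq\ker\Psi\iff\ker(\Phi|_{\mathcal P})\subseteq\ker(\Psi|_{\mathcal P}).
\]
\item[(d)] If $\L^0$ is finite, one can take
\[
\mathcal P=\bigoplus_C\{p_Ca(S)p_C:a\in L^+\},
\]
where $C$ runs over the components. If there is only one component, this is a polynomial ring $R[S_1,\dots,S_k]$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case let $I'\subseteq I$ be the ideal generated by the specified elements. By Proposition \ref{prop:member}, it suffices to show that $I_x\subseteq I'_x$ for all $x$. For (a) this is Lemma \ref{lem:key}. For (b) it follows from Lemma \ref{lem:vertex}(c), since $Q_{I'}=Q_I$.

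We prove (d) next. A path whose range and source lie in a component $C$ has all its vertices in $C$. So for finite $C$, the map $a\mapsto p_Ca(S)p_C$ is an algebra homomorphism. Different components give orthogonal algebras, so $\mathcal P$ is commutative. Fix $x$. After shifting $x$, we may assume that all its vertices lie in one component $C$. By Lemma \ref{lem:vertex}(b) and (c), $\pi_I(v)=I_x$ for every $v\in C$. Given $b\in I_x$, choose $m$ so that $a=t^mb$ lies in $Q_I(v)$ for all $v\in C$. Then $p_Ca(S)p_C\in I\cap\mathcal P$, and the entries in its row $x$ add up to $a$. Hence $b\in I'_x$. If $C=\L^0$, the homomorphism is injective because the entries in any row add up to $a$.

For (c), call a vertex $v$ a \emph{root} if every path with source $v$ has range $v$. For each non-root $w$, choose an edge $\varepsilon_w$ with source $w$ and range $\rho(w)\neq w$. Consider the simple undirected graph on $\L^0$ with edges $\{w,\rho(w)\}$. Its cycles are periodic orbits of $\rho$, so they are pairwise disjoint. Delete one edge from each cycle, and label the vertices of the resulting forest by $1$ and $2$ so that neighbours have different labels. Then for each non-root $w$, both labels occur among $w$, $\rho(w)$ and, if it is defined, $\rho^2(w)$.

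For $j=1,2$, let $O_j$ be the union of the sets $Z(w)$ with $w$ a non-root labelled $j$, and the sets $Z(\varepsilon_w)$ with $\rho(w)$ a root labelled $j$. These two open sets are disjoint. Let $\mathcal N$ be the span of the elements $1_Uf1_V$ with $f\in A$, $U\subseteq O_1$ and $V\subseteq O_2$. Then $\mathcal N^2=0$. For each root $v$ for which $v\L v$ contains a path of degree $(1,\dots,1)$, fix one such path $\lambda_v$ and put
\[
\mathcal P_v=\{s_{\lambda_v}\,p_va(S)p_v\,s_{\lambda_v^*}:a\in L^+\}.
\]
This is a commutative algebra, because $\{v\}$ is a component. Every vertex on $\lambda_v$ equals $v$, so $Z(\lambda_v)$ misses $O_1\cup O_2$. Therefore $\mathcal P=\mathcal N+\sum_v\mathcal P_v$ is a commutative subalgebra.

Fix $x$. Suppose that $x$ passes through a non-root $w$. Prefixing a shift of $x$ by $\varepsilon_w$, and if necessary by $\varepsilon_{\rho(w)}$, we find points $y_1\in[x]\cap O_1$ and $y_2\in[x]\cap O_2$. By \eqref{eq:move}, every entry $f[x,y]$ with $f\in I$ is a monomial times the $(y_1,y_2)$ entry of an element of $I\cap\mathcal N$. So $I_x\subseteq I'_x$.

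Otherwise every vertex of $x$ is a root. Then all these vertices equal $v=x(0)$, so $\lambda_v$ is defined and $I_x=\pi_I(v)$. For $a\in Q_I(v)$, the element $s_{\lambda_v}p_va(S)p_vs_{\lambda_v^*}$ lies in $I\cap\mathcal P$. Hence $p_va(S)p_v\in I'$. The entries in its row $x$ add up to $a$, so again $I_x\subseteq I'_x$.
\end{proof}

\begin{remark}
The proof of (a) uses only (F2), (F3) and a basis of compact open sets. So (a), and Theorem \ref{thm:families} below, hold for the Steinberg algebra of any Deaconu-Renault groupoid satisfying (F2) over a totally disconnected locally compact Hausdorff space. The algebra built for (c) depends on choices and has a square-zero summand, so (b) is the more useful test for infinite graphs. We do not know whether (c) holds for all finitely aligned graphs.
\end{remark}

We now recover \cite[Theorem 5.4]{CGN}, for all finitely aligned graphs.

\begin{corollary}
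A ring homomorphism on $\KP_R(\L)$ that is injective on $\mathcal M$ is injective.
\end{corollary}

\begin{proof}
A nonzero ideal $I$ contains a nonzero shift polynomial $1_Ua(S)$. By Lemma \ref{lem:constant} and (F1), there is a cylinder $Z(\lambda)\subseteq U$ on which the parts of $a$ are constant. Extending $\lambda$, we may assume that $d(\lambda)\geq\deg a$. Let $c=\sum_{n\in C}a_nt^n$ be one of these parts, fix $m\in C$, and put $\lambda_n=\lambda(n,d(\lambda))$. For $n\in C$ and $z\in Z(s(\lambda))$ we have $\lambda_nz=\sigma^n(\lambda z)=\lambda_mz$. So
\[
f=\sum_{n\in C}a_ns_{\lambda_m}s_{\lambda_n^*}\in\mathcal M.
\]
The nonzero entries of $f$ are $f[\lambda_mz,\lambda_mz]=t^{-m}c$, and $c\in I_{\lambda z}=I_{\lambda_mz}$. By Proposition \ref{prop:member}, $0\neq f\in I\cap\mathcal M$.
\end{proof}

\section{The lattice of ideals}

We next determine which data can occur. Families of ideals are ordered by pointwise inclusion.

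\begin{theorem}\label{thm:families}
The map $I\mapsto(I_x)_{x\in X}$ is an order isomorphism from the ideals of $\KP_R(\L)$ onto the families $(J_x)$ of ideals of $L$ such that:
\begin{enumerate}
\item[(J1)] $J_{\sigma^nx}=J_x$ for all $x\in X_n$;
\item[(J2)] each $J_x$ is generated by polynomials $a$ with the following property: for all $y$ in some neighbourhood of $x$ in $X_{\deg a}$, the $y$-parts of $a$ lie in $J_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fibres satisfy (J1) by Lemma \ref{lem:fibre}(a), and (J2) by Lemma \ref{lem:key} and \eqref{eq:parts}. The map is an order embedding by Proposition \ref{prop:member}. Given $(J_x)$, let $I=\{f:f[x,y]\in J_x\text{ for all }x,y\}$. This is an ideal by \eqref{eq:prod} and (J1), and $I_x\subseteq J_x$. If $a$ is as in (J2), then $1_Ua(S)\in I$ for a small neighbourhood $U$ of $x$, so $a\in I_x$. Hence $I_x=J_x$.
\end{proof}

For row-finite graphs with no sources, the answer involves only vertices and finite paths. If $a\in L^+$ and $d(\lambda)\geq\deg a+d(\mu)$, put
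\[
a_{\lambda,\mu}=\sum_{\substack{n\in\supp a\\ \lambda(n,n+d(\mu))=\mu}}a_nt^n.
\]
So $a_{\lambda,\mu}$ keeps the terms of $a$ at whose positions $\mu$ occurs in $\lambda$.

\begin{theorem}\label{thm:vertices}
Suppose $\L$ is row-finite with no sources. Then $I\mapsto\pi_I$ is an order isomorphism from the ideals of $\KP_R(\L)$ onto the functions $\pi$ from $\L^0$ to the ideals of $L$ such that, for every vertex $v$:
\begin{enumerate}
\item[(V1)] $\pi(v)=\bigcap_{\lambda\in v\L^n}\pi(s(\lambda))$ for all $n\in\N^k$;
\item[(V2)] $\pi(v)$ is generated by polynomials $a$ such that $a_{\lambda,\mu}\in\pi(s(\lambda))$ whenever $r(\lambda)=v$ and $d(\lambda)\ge\deg a+d(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\pi$ satisfies (V1), and put $J_x=\bigcup_n\pi(x(n))$. The union is directed, and these ideals satisfy (J1). We claim that
\begin{equation}\label{eq:recover}
\pi(v)=\bigcap_{x\in Z(v)}J_x.
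\end{equation}
The inclusion $\subseteq$ is clear. If $b$ lies in the intersection, compactness gives finitely many cylinders $Z(\lambda_i)$ covering $Z(v)$ with $b\in\pi(s(\lambda_i))$. Let $n=\bigvee_id(\lambda_i)$. Every $\lambda\in v\L^n$ extends some $\lambda_i$, so $b\in\pi(s(\lambda))$. Thus $b\in\pi(v)$ by (V1).

By Lemma \ref{lem:vertex}, $\pi_I$ satisfies (V1) and its associated family is $(I_x)$. Together with Proposition \ref{prop:member}, this shows that $I\mapsto\pi_I$ is an order embedding. To check (V2), let $a\in Q_I(v)$. For each $z\in Z(s(\lambda))$, the polynomial $a_{\lambda,\mu}$ is a sum of $\lambda z$-parts of $a$, so it lies in $I_{\lambda z}=I_z$. By \eqref{eq:recover}, $a_{\lambda,\mu}\in\pi_I(s(\lambda))$.

Conversely, let $\pi$ satisfy (V1) and (V2), and let $a\in\pi(v)$ be as in (V2). Given $z\in Z(v)$, choose $m$ so large that the distinct paths among the $\sigma^qz$, $q\in\supp a$, have distinct initial segments of degree $m$. Then each $z$-part of $a$ equals $a_{\lambda,\mu}$ for $\lambda=z(0,\deg a+m)$ and some $\mu\in\L^m$. So it lies in $J_z$.

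Now let $x(n)=v$. For $y\in Z(x(0,n))$, the $y$-parts of $t^na$ are $t^n$ times the $\sigma^ny$-parts of $a$, so they lie in $J_y$. As $n$ and $a$ vary, the polynomials $t^na$ generate $J_x$. Thus (J2) holds, and there is an ideal $I$ with $I_x=J_x$ for all $x$. Applying \eqref{eq:recover} to $\pi$ and to $\pi_I$ gives $\pi=\pi_I$.
\end{proof}

Hilbert's basis theorem now gives the following.

\begin{corollary}
If $\L$ is row-finite with no sources, $\L^0$ is finite and $R$ is Noetherian, then $\KP_R(\L)$ satisfies the ascending chain condition on ideals.
\end{corollary}

\begin{example}\label{ex:two}
Consider the $2$-graph with two vertices $v,w$. At each vertex $u$ there are commuting loops $\alpha_u,\beta_u$ of degrees $e_1,e_2$. There are also edges $\varepsilon,\varphi\in v\L w$ of degrees $e_1,e_2$, with $\alpha_v\varphi=\varphi\alpha_w$ and $\beta_v\varepsilon=\varepsilon\beta_w$. Let $x_\infty$ and $z$ be the infinite paths that stay at $v$ and at $w$. The remaining infinite paths are $x_j=\alpha_v^j\varepsilon z$ and $y_j=\beta_v^j\varphi z$ for $j\geq0$. Both sequences consist of isolated points and converge to $x_\infty$. The orbits are $\{x_\infty\}$ and $[z]$.

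We have $\sigma^{e_2}x_j=x_j$ and $\sigma^{e_1}x_{j+1}=x_j$. So for large $j$, the $x_j$-parts of $a$ are obtained by grouping its terms by the power of $t_1$. The $y_j$-parts are obtained in the same way from $t_2$. Condition (J2) is automatic on $[z]$. Hence the ideals correspond to the pairs $(J,J')=(I_{x_\infty},I_z)$ with
\[
J\subseteq(J'\cap R[t_1^{\pm1}])L\ \cap\ (J'\cap R[t_2^{\pm1}])L.
\]
Take $J'=(t_1-1,t_2-1)$, and let $J$ be either $0$ or $((t_1-1)(t_2-1))$. A cycline pair in $v\L v$ must agree on all $x_j$ and $y_j$, so its two paths have the same degree. Thus $f[x_\infty,x_\infty]\in R$ for all $f\in\mathcal M$. Since $J\cap R=0$ in both cases, these two different ideals have the same intersection with $\mathcal M$.
\end{example}

\section{Prime and primitive ideals}

Let $Y$ be the closure of an orbit $[x]$, and let $G_Y$ be the restriction of $G$ to $Y$. For $g\in\Z^k$, consider the set of $y\in Y$ such that $(y,g,y)$ is an interior point of the isotropy of $G_Y$. This set is open in $Y$, and conjugating by bisections shows that it is invariant. So if it is nonempty, it contains $x$. The elements $g$ for which it is nonempty therefore form a subgroup $\Per(Y)$ of $\Z^k$. For row-finite graphs with no sources, these are the periodicity groups of maximal tails studied in \cite{CKSS,CN}.

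Put $H=\Per(Y)$ and regard $R[H]$ as a subring of $L$. For an ideal $\fa$ of $R[H]$, define an ideal of $A$ by
\[
I(Y,\fa)=\{f\in A:f[y,z]\in\fa L\text{ for all }y,z\in Y\}.
\]
Since $L$ is free over $R[H]$ on coset representatives, $\fa L\cap R[H]=\fa$.

\begin{lemma}\label{lem:per}
With this notation, let $I$ be an ideal of $A$.
\begin{enumerate}
\item[(a)] $I_x$ is generated by $I_x\cap R[H]$.
\item[(b)] $I\subseteq I(Y,\fa)$ if and only if $I_x\subseteq\fa L$.
\item[(c)] $I(Y,\fa)_x=\fa L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $a$ and $U$ as in Lemma \ref{lem:key}. By Lemma \ref{lem:constant}, the parts of $a$ are constant on a nonempty relatively open set $W\subseteq U\cap Y$. They lie in $I_x$ because $W$ meets $[x]$. If $m,n$ lie in the support of one part, then $\sigma^m=\sigma^n$ on $W$, so $m-n\in H$. Thus each part is a monomial times an element of $I_x\cap R[H]$.

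For (b), the last assertion of Lemma \ref{lem:key} gives $I_y\subseteq I_x$ for all $y\in Y$, and the claim follows.

For (c), let $b\in\fa$. For $h\in\supp b$, choose a compact open bisection $B_h$ of degree $h$ containing $(x,h,x)$ such that $B_h\cap G_Y$ consists of isotropy. If $U$ is a small neighbourhood of $x$, then $f=\sum_hb_h1_U1_{B_h}$ satisfies $f[y,z]=\delta_{y,z}1_U(y)b$ for $y\in Y$. So $f\in I(Y,\fa)$ and $b\in I(Y,\fa)_x$. The other inclusion is clear.
\end{proof}

\begin{theorem}\label{thm:prime}
For every finitely aligned $\L$, the map $(Y,\fp)\mapsto I(Y,\fp)$ is a bijection from the pairs consisting of an orbit closure $Y$ and a prime ideal $\fp$ of $R[\Per(Y)]$ onto the prime ideals of $\KP_R(\L)$.
\end{theorem}

\begin{proof}
The fibre of $I(Y,\fp)$ at $y$ is proper exactly when $y\in Y$. So this ideal is proper and determines $Y$, and it determines $\fp$ by Lemma \ref{lem:per}(c). If $II'\subseteq I(Y,\fp)$, then Lemma \ref{lem:fibre}(c) gives $(I_x\cap R[H])(I'_x\cap R[H])\subseteq\fp$. By Lemma \ref{lem:per}(a) and (b), $I$ or $I'$ lies in $I(Y,\fp)$. So $I(Y,\fp)$ is prime.

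Let $P$ be prime. The set $Y=\{y:P_y\neq L\}$ is nonempty, closed and invariant. For an open invariant set $O$, let $A_O$ be the ideal of functions supported on the restriction of $G$ to $O$. Then $A_O\subseteq P$ if and only if $O\cap Y=\emptyset$. Since $A_OA_{O'}\subseteq A_{O\cap O'}$, two open invariant sets that meet $Y$ also meet each other in $Y$. So each nonempty relatively open subset of $Y$ has dense open saturation in $Y$. By second countability and Baire's theorem, some orbit $[x]$ is dense in $Y$.

Put $\fp=P_x\cap R[H]$, a proper ideal. By Lemma \ref{lem:per}, $P_x=\fp L$ and $P\subseteq I(Y,\fp)$. Let $f\in I(Y,\fp)$. The entries $f[y,z]$ with $y\in Y$ form a finite subset $E$ of $P_x$. So $O=\{y:E\subseteq P_y\}$ is an open invariant neighbourhood of $x$. For $y\in O$ we have $f[y,z]\in P_y$, whether or not $y\in Y$. Hence $A_Of\subseteq P$. As $A_O\not\subseteq P$, primeness gives $f\in P$. Thus $P=I(Y,\fp)$.

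Finally, if $\fa\fa'\subseteq\fp$, then $I(Y,\fa)I(Y,\fa')\subseteq P$ by \eqref{eq:prod}. One factor lies in $P$, so $\fa$ or $\fa'$ lies in $\fp$ by Lemma \ref{lem:per}(c).
\end{proof}

For finite graphs we can also say which primes are kernels of irreducible representations. The proof uses Formanek's device of a left ideal comaximal with all nonzero ideals \cite{For}.

\begin{theorem}\label{thm:primitive}
Suppose $\L$ is row-finite with no sources and $\L^0$ is finite. Let $P=I(Y,\fp)$ be prime, let $D=R[\Per(Y)]/\fp$, and let $F$ be the fraction field of $D$.
\begin{enumerate}
\item[(a)] If $Y$ has an isolated point, then $P$ is primitive if and only if $D$ is a field.
\item[(b)] Otherwise, $P$ is primitive if and only if $F$ is countably generated as a $D$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $x$ with dense orbit in $Y$ and with all its vertices in one component. Put $w=x(0)$ and $K=Z(w)\cap Y$. Any relatively open invariant subset of $Y$ containing $x$ contains some $Z(x(n))\cap Y$. Since $x(n)\L w\neq\emptyset$, it then contains $K$.

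In particular, for $h\in H$ the set $\{(y,h,y):y\in K\}$ is compact and open in $G_Y$, so it is the intersection of $G_Y$ with a compact open subset of $G$. The algebra $A/P$ consists of the matrices $(f[y,z])_{y,z\in Y}$ modulo $\fp L$. So for each $b\in D$ it contains the diagonal matrix $\zeta_b$ with entry $b$ on $K$ and $0$ elsewhere. The map $b\mapsto\zeta_b$ embeds $D$ in the centre of the corner $E=p_w(A/P)p_w$.

If $I\supsetneq P$ is an ideal, Lemma \ref{lem:per} gives $b\in I_x\cap R[H]$ with $b\notin\fp$. Then $b\in I_y$ for all $y\in K$, and $I_y=L$ for $y\notin Y$. So $I/P$ contains the corresponding $\zeta_b$. Therefore \emph{a simple $A/P$-module is faithful if and only if $\zeta_b$ acts nontrivially on it for every nonzero $b\in D$.}

Suppose $V$ is simple and faithful. Then $p_wV$ is a simple $E$-module on which $D$ acts faithfully by endomorphisms. By Schur's lemma it is a nonzero $F$-vector space. It is countably generated over $D$, because $E$ is. Hence its quotient $F$ is countably generated over $D$.

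If $K$ is a single point $y$, then $y$ is isolated in $Y$, $\Gamma(y,y)=H$ and $E=D$. So a faithful simple module forces $D$ to be a field. Conversely, if $D$ is a field, any maximal left ideal of $A/P$ containing $1-p_w$ gives a faithful simple module.

Now suppose $K$ has at least two points. Choose disjoint cylinders in $Z(w)$ that meet $Y$. Both meet $[x]$, so their defining paths extend to paths $\alpha,\beta\in w\L w$ with $Z(\alpha)\cap Z(\beta)=\emptyset$. The cylinders of the paths $\gamma_j=\alpha^j\beta$, $j\geq0$, are pairwise disjoint and meet $K$. So $K$ is infinite and compact. The isolated points of $Y$ form an open invariant set, which would contain $K$ if it were nonempty. Hence $Y$ has no isolated point. It remains to construct a faithful simple module when $F$ is countably generated over $D$.

In that case there are nonzero $b_1,b_2,\dots\in D$ such that every nonzero element of $D$ divides some $b_j$. Let $N=L\otimes_{R[H]}F$, which is nonzero. The algebra $A/P$ acts on functions $\xi:Y\to N$ by $(f\xi)(y)=\sum_zf[y,z]\xi(z)$. Define
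\[
\xi(\gamma_{j_1}\cdots\gamma_{j_q}\gamma_0y)=\prod_{i=1}^q b_{j_i}^{-1}t^{d(\gamma_{j_i})}\qquad(q\geq0,\ j_i\geq1,\ y\in K),
\]
and put $\xi=0$ at all other points. This is well defined because the cylinders $Z(\gamma_j)$ are disjoint. We have $\xi\ne0$, and $\xi(\gamma_jy)=b_j^{-1}t^{d(\gamma_j)}\xi(y)$ for $y\in K$ and $j\ge1$. That is, the elements $1-\zeta_{b_j}s_{\gamma_j^*}$ annihilate $\xi$, so they lie in a common maximal left ideal. On the resulting simple module every $\zeta_{b_j}$ acts nontrivially. Hence so does every $\zeta_b$ with $b\neq0$, and the module is faithful.
\end{proof}

Exel's Effros-Hahn conjecture, as stated in \cite{St}, asserts that every primitive ideal of a Steinberg algebra is the annihilator of a module induced from a simple module over an isotropy group algebra.

\begin{corollary}
Exel's conjecture fails over every countable field $R$, already for a $2$-graph with one vertex.
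\end{corollary}

\begin{proof}
Take two edges of degree $e_1$, and one edge of degree $e_2$ that commutes with both. Then $X=\{0,1\}^\N$, $\sigma^{e_1}$ is the full shift and $\sigma^{e_2}$ is the identity. Every orbit is dense, there are no isolated points, and $\Per(X)=\Z e_2$. The fraction field of $R[t_2^{\pm1}]$ is countable, so $I(X,0)=0$ is primitive by Theorem \ref{thm:primitive}.

On the other hand, a simple module $V$ over an isotropy group algebra $R[\Gamma(x,x)]$ is finite-dimensional by the Nullstellensatz. So it is annihilated by a nonzero polynomial $q(t_2)$. The matrix of $q(S_2)\neq0$ is $q(t_2)$ times the identity, so $q(S_2)$ annihilates the module induced from $V$. Hence no such induced module is faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra 293 (2005).

\bibitem{ABCR} G. Abrams, J. P. Bell, P. Colak and K. M. Rangaswamy, \emph{Two-sided chain conditions in Leavitt path algebras over arbitrary graphs}, J. Algebra Appl. 11 (2012).

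\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007).

\bibitem{ACaHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, \emph{Kumjian-Pask algebras of higher-rank graphs}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{BCC} R. Bongcawel, L. R. Cabardo and L. O. Clark, \emph{Uniqueness theorems for twisted Steinberg algebras}, arXiv:2605.11566.

\bibitem{BCS} K. A. Brix, T. M. Carlsen and A. Sims, \emph{Ideal structure of $C^*$-algebras of commuting local homeomorphisms}, arXiv:2303.02313.

\bibitem{BNR} J. H. Brown, G. Nagy and S. Reznikoff, \emph{A generalized Cuntz-Krieger uniqueness theorem for higher-rank graphs}, J. Funct. Anal. 266 (2014).

\bibitem{CKSS} T. M. Carlsen, S. Kang, J. Shotwell and A. Sims, \emph{The primitive ideals of the Cuntz-Krieger algebra of a row-finite higher-rank graph with no sources}, J. Funct. Anal. 266 (2014).

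\bibitem{CN} J. Christensen and S. Neshveyev, \emph{The primitive spectrum of $C^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.

\bibitem{CEHS} L. O. Clark, C. Edie-Michell, A. an Huef and A. Sims, \emph{Ideals of Steinberg algebras of strongly effective groupoids, with applications to Leavitt path algebras}, arXiv:1601.07238.

\bibitem{CEP} L. O. Clark, R. Exel and E. Pardo, \emph{A generalised uniqueness theorem and the graded ideal structure of Steinberg algebras}, arXiv:1609.02873.

\bibitem{CGN} L. O. Clark, C. Gil Canto and A. Nasr-Isfahani, \emph{The cycline subalgebra of a Kumjian-Pask algebra}, arXiv:1603.00508.

\bibitem{CP} L. O. Clark and Y. E. P. Pangalela, \emph{Kumjian-Pask algebras of finitely aligned higher-rank graphs}, J. Algebra 482 (2017); arXiv:1512.06547.

\bibitem{Dem} P. Demeneghi, \emph{The ideal structure of Steinberg algebras}, Adv. Math. 352 (2019).

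\bibitem{DE} M. Dokuchaev and R. Exel, \emph{The ideal structure of algebraic partial crossed products}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem{For} E. Formanek, \emph{Group rings of free products are primitive}, J. Algebra 26 (1973).

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. 6 (2000).

\bibitem{Ng} Nguyen Bich Van, \emph{Locally closed prime ideals and isotropy induction in Kumjian-Pask algebras over commutative rings}, arXiv:2609.20230.

\bibitem{RvdH} S. W. Rigby and T. van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, arXiv:2103.02712.

\bibitem{Sta} C. Starling, \emph{Uniqueness theorems for combinatorial $C^*$-algebras}, arXiv:2604.21116.

\bibitem{St} B. Steinberg, \emph{Ideals of \'etale groupoid algebras and Exel's Effros-Hahn conjecture}, arXiv:1810.10580.

\end{thebibliography}

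\end{document}
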